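\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand\step[1]{\medskip\noindent\textbullet~\emph{\textbf{#1.}}~}
\def\pa{\partial}
\def\bp{\bar\partial}
\def\bfs{\boldsymbol}
\def\sm{\setminus}
\def\wh{\widehat}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbf{E}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\BB{\mathcal{B}}
\def\MM{\mathcal{M}}
\def\VV{\mathcal{V}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{def*}{Definition}
\newtheorem*{eg*}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Ward's equations characterize Gaussian free fields]{Ward's equations characterize Gaussian free fields\\ on a bordered Riemann surface}
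\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all conformally invariant Gaussian fields that satisfy Ward's equations of Eguchi-Ooguri type, on every compact bordered Riemann surface and for every central charge $c\le1$. No harmonicity, singularity or boundary condition is assumed. The solutions are Gaussian free fields with Dirichlet and, if $c=1$, Neumann arcs, a Lagrangian relation between boundary values and fluxes, and background charges anywhere on the surface. These data must be independent of the moduli. This extends the theorem of Alberts, Byun and Kang on the Dirichlet field in a slit domain and proves its converse. It also corrects that theorem for $c<1$, where the field must have monodromy around each unmarked slit. We deduce a corresponding classification for SLE martingale observables.
\end{abstract}

\maketitle

\section{Introduction and Main results}

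Hadamard's variational formula, and its interior version due to Schiffer \cite{SS54}, express the change of the Green's function under a deformation of the domain through the Green's function itself. In conformal field theory (CFT) this principle becomes Ward's equation: inserting the stress tensor in a correlation function amounts to differentiating it. When the surface has moduli, part of the derivative acts on them, as Eguchi and Ooguri \cite{EO87} found. For the Gaussian free field (GFF), such equations were proved on the torus by Kang and Makarov \cite{KM17}. Byun, Kang and Tak \cite{BKT23} proved them in an annulus, with Dirichlet and excursion reflected (ER) boundary conditions.

Alberts, Byun and Kang \cite[Theorem 1.1]{ABK24} formulated them in a chordal standard domain, that is, the upper half-plane with $g$ horizontal slits removed. Their equation is
\begin{equation}\label{Ward}
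2\,\E A(\zeta)X=\DD_\zeta\,\E X,\qquad \DD_\zeta:=\LL^+_{v_\zeta}+\LL^-_{v_{\bar\zeta}}+\nabla_\zeta .
\end{equation}
Here $A$ is the stress tensor, $v_\zeta$ is the Loewner vector field, the Lie derivatives $\LL^\pm$ act on the nodes of $X$, and $\nabla_\zeta$ moves the slits and the marked points. They consider the Dirichlet GFF with background charges on the real line.

In this paper we find all Gaussian solutions of \eqref{Ward}, on bordered surfaces of any genus. Thus we remove the restrictions on the surface, on the boundary condition and on the position of the charges, and we show that no further Gaussian examples exist. For $c<1$ and $g\ge1$, the explicit field $\Phi-2b\arg w'$ of \cite{ABK24} turns out not to be a solution. We compute the missing term, and we exhibit the fields for which \eqref{Ward} holds as it stands.

Several ingredients have precedents. For the two-point function of the Dirichlet field, \eqref{Ward} is Schiffer's formula in slit coordinates. Related formulas in period coordinates are due to Kokotov and Korotkin \cite{KK09}. The reality of the stress tensor on the boundary is Cardy's condition \cite{Ca84}, whose Dirichlet and Neumann solutions are familiar in physics. Here that condition is derived from \eqref{Ward}. Couplings of SLE with the GFF beyond simply connected domains were studied by Dub\'edat \cite{Du09} and by Izyurov and Kyt\"ol\"a \cite{IK13}; see \cite{HLW26} for recent work in an annulus and \cite{TV15} for general slit flows. The examples in \cite{IK13} already show the role of monodromy and the obstruction to non-Dirichlet conditions when $\kappa\ne4$. As there, we reduce everything to identities for the mean and the covariance and check them by uniqueness of harmonic functions. Ward identities for vertex operator algebras and Liouville theory can be found in \cite{TW23,Oi21,WX26}. We are not aware of an earlier converse to \eqref{Ward}.

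\subsection{Basic setup}

Let $D$ be the interior of a compact connected bordered Riemann surface of genus $p$, with boundary components $C_0,\dots,C_g$. Let $\bfs q\subset\overline D$ be a finite set of marked points. One of them lies on $C_0$ and is denoted by $\infty$. The Schottky double $\wh D$ has genus $\hat g=2p+g$, and $z\mapsto\bar z$ is its reflection. A \emph{boundary chart} sends $D$ to the upper half-plane and $\pa D$ to $\R$. A \emph{cylinder chart} is a boundary chart on a whole collar of some $C_k$, with values in $\C/\mathbb Z$.

There is an abelian integral $w$ whose only singularity is a simple pole at $\infty$, which has no periods around the $C_k$, and whose imaginary part is single-valued and positive in $D$, with constant values $y_k$ on $C_k$ and $y_0=0$. It is unique up to $w\mapsto\lambda w+\mu$ with $\lambda>0$, $\mu\in\R$. For $p=0$ it maps $D$ onto a chordal standard domain. We call the zeros of $dw$ in $\overline D$ the \emph{tips}, and write $S$ for the set of tips and finite marked points. On $D\sm S$ we call $w$ the \emph{identity chart}, and we evaluate fields in it unless we say otherwise.

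Complete $C_1,\dots,C_g$ to a basis of $H_1(D)$ by cycles $\alpha_1,\dots,\alpha_{2p}$, and put $\rho_i=\oint_{\alpha_i}dw\in\R$. Let $B$ be the fundamental bidifferential of $\wh D$ with zero periods over all $C_k$ and $\alpha_i-\bar\alpha_i$. The \emph{Loewner vector field} is
\[
v_\zeta(z)=2\int_\infty^zB(\zeta,\cdot).
\]
We use the same path in $\overline D$ to define $w(z)$ and $v_\zeta(z)$, and the reflected path for $v_\zeta(\bar z)=\overline{v_{\bar\zeta}(z)}$. For $p=0$ this is the vector field of \cite{ABK24}.

If the tips are simple and unmarked, the moduli are the $\rho_i$ and the numbers $w(e)$, $e\in S$, subject to $\im w(e)=y_k$ for $e\in C_k$. We then set
\begin{equation}\label{nabla}
\nabla_\zeta=\sum_{e\in S}\Big(v_\zeta(e)\,\pa_{w(e)}+v_\zeta(\bar e)\,\bp_{w(e)}\Big)+\sum_{i=1}^{2p}\Big(\oint_{\alpha_i}dv_\zeta\Big)\pa_{\rho_i}.
\end{equation}
For $p=0$ and marked points on $C_0$, this is the operator $\nabla_{\mathbb H_g,\bfs q}$ of \cite{ABK24}. Multiple and marked tips are treated in Subsection~\ref{sub:moduli}. Our statements are local in the moduli $m$, which range over a small box $\MM$.

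\begin{def*}
Fix $b\in\R$ and put $c=1-12b^2$. A \emph{Gaussian field} $\Phi=\Phi_{(0)}+\varphi$ over $\MM$ is given by the following, for each $m\in\MM$.
\begin{itemize}
\item A covariance $\E\,\Phi_{(0)}(z)\Phi_{(0)}(z')=2G(z,z')$, where $G$ is a real, symmetric, non-constant function of distinct points $z,z'\in D\sm\bfs q$.
\item A real mean $\varphi$ on $D\sm\bfs q$, transforming by $\varphi=\tilde\varphi\circ h-2b\arg h'$ under a change of chart $h$. It may be multivalued, with branches differing by constants.
\end{itemize}
Both are smooth in all variables, including $m$. Both are conformally invariant, that is, unaffected by the renormalization $w\mapsto\lambda w+\mu$.
\end{def*}

Correlations are defined by Wick's formula, so no positivity is needed. With $J=\pa\Phi_{(0)}$, $j=\pa\varphi$ and $\odot$ the Wick product, we put, as in \cite{ABK24},
\[
A=-\tfrac12J\odot J+(ib\,\pa-j)J,\qquad \LL_v^+\Phi=v\,\pa\Phi+ib\,v',\qquad \LL_v^-\Phi=\bar v\,\bp\Phi-ib\,\overline{v'}.
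\]

We next describe the solutions. Choose disjoint closed arcs or circles $E_1,\dots,E_r$ in $\pa D$, with $r\ge1$. They form the \emph{Dirichlet part}, the rest of $\pa D$ is the \emph{Neumann part}, and the endpoints of the arcs are the \emph{junctions}. A function $u$, harmonic in $D$ near $\pa D$, is \emph{of class $\BB$} if it is continuous up to $\pa D$, equals a constant $\tau_i(u)$ on each $E_i$, and has zero normal derivative on the Neumann part. With $\pa_n$ the inner normal derivative, put
\[
f_i(u)=\frac1{2\pi}\int_{E_i}\pa_nu\,ds,\qquad \Gamma u=(\tau(u),f(u))\in\R^r\times\R^r .
\]
Let $L\subset\R^r\times\R^r$ be Lagrangian: it has dimension $r$, and $\langle\tau,f'\rangle=\langle\tau',f\rangle$ for all $(\tau,f),(\tau',f')\in L$. We say that $u$ \emph{satisfies the boundary condition $L$} if $u\in\BB$ and $\Gamma u\in L$. We call $L$ \emph{nondegenerate} if no nonzero harmonic function in $D$ satisfies it. In that case it has a unique Green's function $G_L$, with singularity $-\log|z-z'|$; see Lemma~\ref{lem:Green}. The Dirichlet condition and the ER condition (zero value on $C_0$, zero flux through the other $C_k$) are examples.

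A mean $\varphi$ is \emph{admissible} if:
\begin{itemize}
\item it is harmonic in $D\sm\bfs q$ and continuous at the junctions;
\item in boundary charts and away from $\bfs q$, it is locally constant on the Dirichlet part and has zero normal derivative on the Neumann part;
\item at each marked point $q$ that is not a junction, $j$ has at most a simple pole in a chart at $q$.
\end{itemize}
The number $\beta_q=i\Res_qj$ is the \emph{background charge} at $q$. We define $\Gamma\varphi$ in cylinder charts. Here $\tau_i(\varphi)$ is the value of a chosen branch on a chosen component of $E_i\sm\bfs q$, and $f_i(\varphi)$ is a principal value.

\begin{def*}
A Gaussian field is a \emph{GFF with constant data} if:
\begin{enumerate}
\item $G=G_L$ for a nondegenerate boundary condition, and $\varphi$ is admissible;
\item all junctions are marked points, and the Neumann part is empty if $b\ne0$;
\item the choice of Dirichlet arcs, the space $L$, the charges $\beta_q$, the monodromy of $\varphi$ and the coset $\Gamma\varphi+L$ do not depend on $m$.
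\end{enumerate}
\end{def*}

The \emph{OPE family} of such a field is generated, under operator product expansion, by $1$, the derivatives of $\Phi$ and the OPE exponentials, including the chiral ones; see Subsection~\ref{sub:OPE}. The point $\zeta$ and the nodes of $X$ are always distinct and lie outside $S\cup\{\infty\}$.

\subsection{Main results}

\begin{thm}[\textbf{Ward's equations and their converse}]\label{Thm_Ward}
Let $(D,\bfs q)$ be any marked compact bordered Riemann surface as above, and let $b\in\R$. For a Gaussian field $\Phi$ over $\MM$, the following are equivalent.
\begin{itemize}
\item[(i)] Ward's equation \eqref{Ward} holds for $X=\Phi(z_1)$ and $X=\Phi(z_1)\Phi(z_2)$.
\item[(ii)] $\Phi$ is a GFF with constant data.
\end{itemize}
In this case \eqref{Ward} holds for every tensor product $X$ of fields in the OPE family of $\Phi$. Moreover, every pair $(G_L,\varphi)$ satisfying \textup{(1)} and \textup{(2)} on one surface extends uniquely to a GFF with constant data on the nearby surfaces.
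\end{thm}

\begin{rem}[Neutrality]
Suppose that the Neumann part is empty. Then $\varphi$ is admissible exactly when $j\,dw$ extends to a differential on $\wh D$ that is imaginary along $\pa D$ and has only simple poles, with residues $-i\beta_x-ib\operatorname{ord}_x(dw)$. Here $\beta_{\bar q}=\overline{\beta_q}$, and $\beta_x=0$ at all other unmarked points. Such a differential exists if and only if its residues sum to zero. So the charges are real on $\pa D$, complex in $D$, and subject only to
\[
\sum_{q\in\pa D}\beta_q+2\sum_{q\in D}\re\beta_q=b\,(2-2\hat g).
\]
This covers every background charge allowed in \cite{ABK24}.
\end{rem}

For a tip $e$ of a chordal standard domain, let $s$ be the boundary chart with $w-w(e)=\pm s^2$, and put $\epsilon_e(\zeta)=\lim_{z\to e}s(z)\,v_\zeta'(z)$. Normal derivatives at $e$ are taken in this chart.

\begin{cor}[\textbf{Slit domains with $c<1$}]\label{Cor_slit}
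Let $p=0$, $g\ge1$ and $b\ne0$.
\begin{itemize}
\item[(i)] In the identity chart, the mean of every Gaussian solution of \eqref{Ward} has monodromy $4\pi b$ counterclockwise around each slit without marked points.
\item[(ii)] Let $\Phi_{(0)}$ be the Dirichlet GFF. The field $\Phi=\Phi_{(0)}-2b\arg w'$ satisfies
\[
2\,\E A(\zeta)X=\DD_\zeta\,\E X-\frac b2\sum_{\textup{tips }e}\epsilon_e(\zeta)\,\E\big[\pa_n\Phi_{(0)}(e)\,X\big].
\]
The last sum does not vanish identically, already for $X=\Phi(z)$.
\end{itemize}
\end{cor}

\begin{rem}
The field in (ii) is the one displayed after \cite[(1.5)]{ABK24}. The discrepancy comes from \cite[Lemma 4.5]{ABK24}, which asserts \eqref{tips} below without the sum over the tips. Section 3.4 of that paper also describes the mean as a form that is singular only at the marked points. With that description, and with its constants fixed as in (3), Theorem~\ref{Thm_Ward} proves their Ward equation for all $b$.
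\end{rem}

For the link with SLE, let one marked point $\xi$ vary in an interval $I\subset C_0$. We say that a Gaussian field has a \emph{leg of charge $a\in\R\sm\{0\}$} at $\xi$ if:
\begin{itemize}
\item $\varphi$ and $G$ are harmonic where they are defined, and $G$ does not depend on $\xi$;
\item $G(z,z')$ and $\varphi(z)-2a\arg(z-\xi)$ are constant for $z\in I$. They are smooth up to $I$ in all variables, apart from the singularity $\log|(z-\overline{z'})/(z-z')|$ of $G$.
\end{itemize}
Nothing is assumed about the rest of the boundary. A GFF with constant data has such a leg whenever $\xi$ is interior to the Dirichlet part and $\beta_\xi=a$. Write $\DD_\zeta=v_\zeta(\xi)\pa_\xi+\check\DD_\zeta$, and define real numbers $r_0$ and $\eta$ by
\[
v_\zeta(\xi)=\frac2{\zeta-\xi}+r_0+O(\zeta-\xi),\qquad i\,j(\zeta)=\frac a{\zeta-\xi}+\eta+O(\zeta-\xi).
\]

\begin{thm}[\textbf{BPZ-Cardy equations and their converse}]\label{Thm_SLE}
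Let $\Phi$ have a leg of charge $a$ at $\xi$. Let $\kappa>0$, and let $\Lambda$ be a real function on $\MM$. The equation
\begin{equation}\label{Cardy}
\Big(\frac\kappa2\pa_\xi^2+\Lambda\,\pa_\xi\Big)\E X=\check\DD_\xi\,\E X
\end{equation}
holds for $X=\Phi(z_1)$ and $X=\Phi(z_1)\Phi(z_2)$ if and only if $\Phi$ is a GFF with constant data and
\begin{equation}\label{numerology}
\kappa=2/a^2,\qquad 2a(a+b)=1,\qquad \Lambda=\kappa a\eta-r_0 .
\end{equation}
In this case \eqref{Cardy} holds for all tensor products $X$ of fields in the OPE family.
\end{thm}

In a chordal standard domain, \eqref{Cardy} says that $\E X$ is a martingale observable of $\mathrm{SLE}(\kappa,\Lambda)$; see Section~\ref{sec:SLE}. We do not treat non-Gaussian fields or surfaces of infinite type.

\section{Loewner vector field and Green's functions}

\subsection{The normalized bidifferential}

We use the following classical facts \cite[Chapter II]{Fay73}. For each Lagrangian subspace $\mathcal A\subset H_1(\wh D,\mathbb Q)$ there is a unique symmetric bidifferential $B$ with zero periods over $\mathcal A$ whose only singularity is $d\zeta\,dz/(\zeta-z)^2$. It depends smoothly on the moduli. Its periods over a basis of $H_1/\mathcal A$ form a basis of the holomorphic differentials. The differential $\int_x^zB$ has simple poles at $z$ and $x$, with residues $1$ and $-1$, and no others.

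We take for $\mathcal A$ the span of the $C_k$ and the $\alpha_i-\bar\alpha_i$. It has dimension $\hat g$, and it is isotropic because reflection reverses intersection numbers. Since $\mathcal A$ is invariant under reflection, uniqueness gives $B(\bar\zeta,\bar z)=\overline{B(\zeta,z)}$. The differential $dw$ is a real multiple of $B(\infty,\cdot)$. The maximum principle and Hopf's lemma show that $\im w>0$ and that $C_0$ contains no tips.

For $\lambda\in\C$ and $\zeta\in D\sm S$, put
\begin{equation}\label{V}
V(z)=\lambda v_\zeta(z)+\overline{\lambda v_\zeta(\bar z)}.
\end{equation}
This function is holomorphic on $\overline D\sm\{\zeta\}$ and vanishes at $\infty$. By the normalization of $B$, its periods are real and vanish around the $C_k$. Also $\im V=\im\big(\lambda(v_\zeta(z)-v_\zeta(\bar z))\big)$ is constant on each $C_k$ and zero on $C_0$.

\subsection{Moduli and flows}\label{sub:moduli}

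Let $e\in S$, and let $k\ge0$ be the order of $dw$ at $e$. Choose a chart $s$ with $w=w(e)\pm s^{k+1}$, taking a boundary chart if $e\in\pa D$. We deform this relation to
\[
w=W_e(s)=\pm s^{k+1}+\sum_{i<n}x_{e,i}\,s^i .
\]
If $e$ is unmarked, we take $n=k$ and put $N_e=W_e'$. If $e$ is marked, we take $n=k+1$, put $N_e=sW_e'$, and keep the marked point at $s=0$. For $e\in\pa D$ the $x_{e,i}$ are real, except that $\im x_{e,0}$ is the height of the boundary component.

Cover the rest of $\wh D$ by branches of $w$ and by the chart $-1/w$ at $\infty$. On overlaps, the branches of $w$ differ by integer combinations of the $\rho_i$ and the $2iy_k$. Varying $m=(\rho_i,y_k,x_{e,i})$ and regluing gives a smooth family of marked surfaces $D_m$. This is our $\MM$.

The operator $\nabla_\zeta$ is defined in general as follows. We set
\[
\nabla_\zeta\rho_i=\oint_{\alpha_i}dv_\zeta,\qquad \nabla_\zeta y_k=\frac{v_\zeta(z)-v_\zeta(\bar z)}{2i}\quad(z\in C_k).
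\]
The polynomial $\sum_{i<n}(\nabla_\zeta x_{e,i})s^i$ is the remainder of $v_\zeta$ modulo $N_e$. That is, it interpolates $v_\zeta$ at the zeros of $N_e$, with multiplicity. The same rule at $\bar e$ gives $\nabla_\zeta\bar x_{e,i}$. When all $n$ equal $1$, we recover \eqref{nabla}.

\begin{lem}\label{lem:flow}
Let $\lambda\in\C$ and $\zeta\in D\sm S$, and keep $w(\zeta)$ fixed as $m$ varies. Let $m(t)$ be an integral curve of $2\re(\lambda\nabla_\zeta)$. Outside any disc about $\zeta$ and for small $t$, there are conformal maps $\psi_t$ from $\overline D_{m(0)}$ into $\overline D_{m(t)}$, preserving the boundary and the marked points, such that
\begin{equation}\label{flow}
\frac d{dt}\psi_t^*F_{m(t)}=\psi_t^*\big((\lambda\DD_\zeta+\bar\lambda\,\overline{\DD_\zeta})F\big)
\end{equation}
for every smooth family $F$ of non-random conformal fields.
\end{lem}

\begin{proof}
With $V$ as in \eqref{V}, lift $2\re(\lambda\nabla_\zeta)$ to a real vector field $\VV$ on the total space of the family by requiring $\VV w=V$. This does not depend on the branch, because $\VV\rho_i=\oint_{\alpha_i}dV$. In the chart at $e\in S$,
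\[
W_e'(s)\,\VV s=V-\sum_i(\VV x_{e,i})s^i ,
\]
and the right side is divisible by $N_e$. So $\VV s$ is holomorphic off $\zeta$, and it vanishes at $s=0$ if $e$ is marked. At $\infty$ we have $\VV s=s^2V$ for $s=-1/w$. Since $\im V=\VV y_k$ on $C_k$, the field $\VV$ is tangent to the boundary. Its flow $\psi_t$ therefore has the stated properties, and \eqref{flow} is the chain rule in the identity chart.
\end{proof}

\begin{lem}\label{lem:zeta}
\textup{(i)} As $\zeta$ ranges over any open set, the vectors $\re(\lambda\nabla_\zeta)$ span the tangent space of $\MM$.

\textup{(ii)} Let $F$ be $\varphi(z_1)$ or $G(z_1,z_2)$ for any Gaussian field. Then $\DD_\zeta F\,dw(\zeta)^2$ is a meromorphic quadratic differential on $\wh D$, real along $\pa D$. In $\overline D$ it has poles only at the nodes and at the marked points, and the latter poles are at most simple.
\end{lem}

\begin{proof}
Multiply the coefficients of $\nabla_\zeta$ by $dw(\zeta)$. Those belonging to $\rho_i$ and $y_k$ become multiples of the periods of $B$ over a basis of $H_1/\mathcal A$. So they form a basis of the holomorphic differentials.

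The remainder modulo $N_e$ is an invertible linear function of the jets of $v_\zeta$ at the zeros of $N_e$. The $l$-th derivative in $z$ of $v_\zeta(z)\,dw(\zeta)$ has a pole of order exactly $l+1$ at $\zeta=z$, and no other finite pole. Hence the remaining coefficients have linearly independent principal parts, with orders bounded by the divisors of the $N_e$ and their reflections. All the coefficients are thus linearly independent functions of $\zeta$, which proves (i).

A second factor $dw(\zeta)$ cancels the poles at the zeros of $W_e'$. This proves the claim about finite poles in (ii). For $\zeta\in\pa D$ we have $\overline{v_\zeta(z)}=v_\zeta(\bar z)$, so $\DD_\zeta F$ is real.

When both points are near $\infty$, we have $B=(\zeta-z)^{-2}+O(\zeta^{-2}z^{-2})$ in the identity chart. Since $B(\infty,\cdot)$ is a multiple of $dw$, it follows that
\[
v_\zeta(z)=\frac2{w(\zeta)}+\frac{2w(z)}{w(\zeta)^2}+O\big(w(\zeta)^{-3}\big),\qquad\zeta\to\infty .
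\]
The construction of Lemma~\ref{lem:flow} with $V=1$ or $V=w$ only renormalizes $w$. By conformal invariance, the first two terms contribute nothing to $\DD_\zeta F$. So $\DD_\zeta F=O(w(\zeta)^{-3})$, and the quadratic differential has at most a simple pole at $\infty$.
\end{proof}

\subsection{Green's functions}

Fix $E_1,\dots,E_r$; in this subsection the junctions need not be marked. Let $G_0$ be the Green's function of the mixed problem with zero values on all $E_i$. Let $h_i\in\BB$ be harmonic in $D$ with $\tau_k(h_i)=\delta_{ik}$, and put $\bfs h=(h_1,\dots,h_r)$. By Green's formula, $f(G_0(\cdot,z))=\bfs h(z)$ and the matrix $P_{ik}=-f_i(h_k)$ is symmetric.

For $x\in\overline D$, let $\sigma$ be a chart centred at $x$. On $\pa D$ we take a boundary chart, or its square root if $x$ is a junction. Functions of class $\BB$ extend harmonically to a full disc in $\sigma$ by reflection.

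\begin{lem}\label{lem:Green}
The symmetric kernels $G$ such that $G(\cdot,z)$ is of class $\BB$ and is harmonic in $D$ apart from the singularity $-\log|\cdot-z|$ are exactly
\begin{equation}\label{GM}
G(z,z')=G_0(z,z')+\langle\bfs h(z),M\bfs h(z')\rangle,\qquad M=M^T .
\end{equation}
These are also exactly the Green's functions $G_L$ of the nondegenerate Lagrangians, and $L$ is spanned by the vectors $\Gamma G(\cdot,z)$. For each $x\in\overline D$, the function $z\mapsto\pa_\sigma G(x,z)$ does not vanish identically.
\end{lem}

\begin{proof}
The difference $G(\cdot,z)-G_0(\cdot,z)$ is a combination of the linearly independent functions $h_i$, so symmetry gives \eqref{GM}. The vectors $\bfs h(z)$ span $\R^r$. Hence the $\Gamma G(\cdot,z)$ span
\[
L=\{(My,\,y-PMy):y\in\R^r\},
\]
which is Lagrangian. Harmonic functions of class $\BB$ have $f+P\tau=0$. So a Lagrangian is nondegenerate exactly when $y=f+P\tau$ is a coordinate on it. In that case $\tau=My$ for a symmetric $M$, and \eqref{GM} is its Green's function.

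For the last claim let $z$ be close to $x$, and use the chart $\sigma$ for both points. Let $K(\sigma,z)$ be the sum of $-\log|\sigma-z|$ and its reflections in the boundary arcs through $x$, with a change of sign for each Dirichlet reflection. It has one, two or four terms. Take a radial cutoff $\chi$ equal to $1$ near $\sigma=0$. Then $G_0(\cdot,z)-\chi K$ solves the mixed problem with a source that is supported away from $x$ and stays bounded as $z\to x$. It is therefore bounded in $H^1$, and by reflection its gradient at $\sigma=0$ is bounded. The gradient of the second term of \eqref{GM} is bounded too. But $\pa_\sigma K(0,z)$ is a nonzero multiple of $1/z$, $\re(1/z)$ or $\im(1/z)$, which is unbounded.
\end{proof}

\section{Gaussian free fields on a bordered Riemann surface}

\subsection{Fields with constant data}

Under condition (2), $\Gamma\varphi$ does not depend on the cylinder charts. This is clear for $b=0$. For $b\ne0$ each $E_i$ is a circle, and a change of chart adds $-2b\arg h'$. This term vanishes on $E_i$ and has zero flux, because $\log|h'|$ is single-valued. Consequently, pulling back by the maps $\psi_t$ of Lemma~\ref{lem:flow} preserves admissibility, monodromy, charges and $\Gamma$.

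The next lemma lets us differentiate boundary conditions using only smoothness in the interior. Fix the Dirichlet part, and fix a neighbourhood $\Omega$ of $\pa D\cup\bfs q$ made of collars and discs, each with a chart.

\begin{lem}\label{lem:closed}
The space of admissible functions on $\Omega$ is closed under locally uniform convergence of branches in $(\Omega\cap D)\sm\bfs q$. The monodromy, the charges and $\Gamma$ are continuous linear maps on it.
\end{lem}

\begin{proof}
The subspace on which the monodromy, the charges and $\tau$ vanish has finite codimension. Its members are continuous up to $\pa D$, vanish on the Dirichlet part, and are harmonic at the interior marked points. By the maximum principle, with reflection in the Neumann part, convergence in this subspace is uniform near $\pa D\cup\bfs q$. So it is closed.

The flux $f_i$ is continuous on this subspace, because it can be computed along a curve surrounding $E_i$ that is closed or ends on the Neumann part. Adding a finite-dimensional complement to a closed subspace gives a closed space on which both projections are continuous.
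\end{proof}

In particular, the derivatives in $\zeta$ of $G_L(\zeta,\cdot)$ satisfy the boundary condition $L$. For complex functions, this refers to their real and imaginary parts.

\begin{prop}\label{prop:exist}
A pair $(G_L,\varphi)$ satisfying \textup{(1)} and \textup{(2)} on $D=D_{m_0}$ extends uniquely to a GFF with constant data near $m_0$.
\end{prop}

\begin{proof}
Two admissible means with the same data differ by a harmonic function satisfying $L$, so they coincide. This gives uniqueness and conformal invariance.

For existence and smoothness, fix a small disc $\Delta\subset D\sm S$. By Lemma~\ref{lem:zeta}(i), we can compose flows with poles in $\Delta$ to obtain conformal maps $\Psi_m$ from $\overline D\sm\Delta$ into $\overline D_m$. They depend smoothly on $m$ and preserve the boundary and the marked points. Extend them smoothly to diffeomorphisms.

Let $u$ be $\varphi$, $h_i$, or $G_0(\cdot,z)$ with $z\notin\overline\Delta$. Transport $u$ by $\Psi_m$ outside $\Delta$ and interpolate smoothly inside. The result fails to be harmonic only by a smooth source in $\Psi_m(\Delta)$. We remove this source by solving the mixed problem with zero boundary values. Pulled back to $D$, this is a coercive variational problem whose coefficients are smooth in $m$ and are those of the Laplacian outside $\Delta$. By the Lax-Milgram theorem, elliptic regularity and reflection, the correction is smooth in all variables, up to $\pa D$ away from the junctions.

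Since $\Delta$ was arbitrary, $\bfs h$, $G_0$ and $P$ are smooth. So $L$ stays nondegenerate, and $M$ and $G_L$ are smooth. The corrected mean has the required monodromy and charges. By nondegeneracy, adding a unique smooth combination of the $h_i$ restores the coset $\Gamma\varphi+L$.
\end{proof}

\subsection{The OPE family}\label{sub:OPE}

Let $G=G_L$ and let $\varphi$ be harmonic. Let $\ell$ be a finite linear combination of the functionals
\[
u\mapsto\pa^ku(z),\qquad u\mapsto\bp^ku(z),\qquad u\mapsto\int_\gamma\pa u\,dz,\qquad u\mapsto\int_\gamma\bp u\,d\bar z ,
\]
where the points and paths avoid $S\cup\{\infty,\zeta\}$. At boundary nodes the fields are continued by reflection. The last two functionals give the chiral fields. The OPE exponential is
\[
e^{*\ell(\Phi)}=\exp\big(\ell(\varphi)+(\ell\otimes\ell)^{\rm reg}G\big)\,e^{\odot\ell(\Phi_{(0)})},
\]
where ``reg'' discards the divergent terms produced, in the given chart, by the logarithmic singularity of $G$. If $G$ changes by a kernel $K$ that is smooth near the points and paths, then $(\ell\otimes\ell)^{\rm reg}G$ changes by $(\ell\otimes\ell)K$.

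By Wick's formula (see \cite{KM13}), each tensor product of fields in the OPE family is a combination, with universal coefficients, of such exponentials and their derivatives in the coefficients of $\ell$. It therefore suffices to prove our equations for $X=e^{*\ell(\Phi)}$.

\begin{lem}\label{lem:Wick}
For $X=e^{*\ell(\Phi)}$ and $u_\zeta=\pa_\zeta G(\zeta,\cdot)$, we have
\begin{align}
\DD_\zeta\E X&=\big(\ell(\DD_\zeta\varphi)+(\ell\otimes\ell)(\DD_\zeta G)\big)\,\E X,\label{DX}\\
2\,\E A(\zeta)X&=\big(4(ib\,\pa_\zeta-j(\zeta))\,\ell(u_\zeta)-4\,\ell(u_\zeta)^2\big)\,\E X.\notag
\end{align}
\end{lem}

\begin{proof}
The field $\psi_t^*X$ is built from $\psi_t^*\Phi$ by the same formula that builds $X$ from $\Phi$. The kernel $\psi_t^*G-G$ is smooth across the diagonal. Hence
\[
\psi_t^*\E X=\exp\big(\ell(\psi_t^*\varphi-\varphi)+(\ell\otimes\ell)(\psi_t^*G-G)\big)\,\E X .
\]
Differentiating at $t=0$, with $\lambda=1$ and $\lambda=i$, gives \eqref{DX}. The second identity is Wick's formula, since $\E J(\zeta)\ell(\Phi_{(0)})=2\ell(u_\zeta)$.
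\end{proof}

\section{Ward's equations and their converse}

By Wick's formula, statement (i) of Theorem~\ref{Thm_Ward} is equivalent to the two identities
\begin{align}
\DD_\zeta\varphi(z)&=4\big(ib\,\pa_\zeta-j(\zeta)\big)\pa_\zeta G(\zeta,z),\label{W1}\\
\DD_\zeta G(z,z')&=-4\,\pa_\zeta G(\zeta,z)\,\pa_\zeta G(\zeta,z').\label{W2}
\end{align}
Explicitly, the left side of \eqref{W1} is
\begin{equation}\label{Dphi}
v_\zeta(z)j(z)+v_\zeta(\bar z)\overline{j(z)}+ib\big(v_\zeta'(z)-v_\zeta'(\bar z)\big)+\nabla_\zeta\varphi(z).
\end{equation}
In view of Proposition~\ref{prop:exist} and Lemma~\ref{lem:Wick}, it remains to show that \eqref{W1} and \eqref{W2} characterize the GFFs with constant data.

\subsection{Ward's equations}

\begin{proof}[Proof of Theorem~\ref{Thm_Ward}, \textup{(ii)} implies \textup{(i)}]
Since the data are constant, the functions
\[
\psi_t^*\varphi-\varphi\qquad\text{and}\qquad(\psi_t^*G-G)(\cdot,z')
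\]
are single-valued and satisfy the boundary condition $L$. They are harmonic outside a small disc about $\zeta$, including at $z'$ and at the interior marked points. Differentiate in $t$ and apply Lemmas~\ref{lem:flow} and~\ref{lem:closed}. As functions of $z$, the left sides of \eqref{W1} and \eqref{W2} are then harmonic in $D\sm\{\zeta\}$ and satisfy $L$. The same is true of the right sides.

As $z\to\zeta$, the functions $v_\zeta(z)$ and $-4\pa_\zeta G(\zeta,z)$ both equal $2/(\zeta-z)$ plus a smooth function. So both sides of \eqref{W1} equal
\[
\frac{2ib}{(\zeta-z)^2}+\frac{2j(\zeta)}{\zeta-z}+O(1),
\]
and both sides of \eqref{W2} equal $2\pa_\zeta G(\zeta,z')/(\zeta-z)+O(1)$. In each case the difference is harmonic in $D$ and satisfies $L$. It vanishes by nondegeneracy.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{Thm_Ward}, \textup{(i)} implies \textup{(ii)}]
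We now read \eqref{W1} and \eqref{W2} as statements about the variable $\zeta$. For $z\in D\sm S$ put $\theta_z=\pa_\zeta G(\zeta,z)\,d\zeta$. So far this is only a smooth form on $D\sm(\bfs q\cup\{z\})$. By \eqref{W2}, for $z\ne z'$ the product $\theta_z\theta_{z'}$ has the properties listed in Lemma~\ref{lem:zeta}(ii), and
\begin{equation}\label{polar}
\theta_z(\zeta)\theta_{z'}(\zeta)=-\frac{\theta_{z'}(z)}{2(\zeta-z)}+O(1),\qquad\zeta\to z .
\end{equation}
The moduli are fixed in the first three steps.

\step{The covariance is harmonic with a logarithmic singularity}
Since $G$ is real, symmetric and non-constant, some $\theta_{z_0}$ has no zeros on some open set. Take distinct points $z_1,z_2\notin S$ in that set. By \eqref{polar}, the meromorphic differentials $\theta_{z_0}\theta_{z_1}$ and $\theta_{z_0}\theta_{z_2}$ are nonzero. So all three forms have finitely many zeros, and
\[
\theta_{z_0}^2=\frac{(\theta_{z_0}\theta_{z_1})(\theta_{z_0}\theta_{z_2})}{\theta_{z_1}\theta_{z_2}}
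\]
is meromorphic. A continuous function with a meromorphic square is holomorphic. Thus $\theta_{z_0}$ is holomorphic where it is defined. The same follows for every $\theta_z=(\theta_z\theta_{z_0})/\theta_{z_0}$, since it is meromorphic and continuous there.

If $z\ne z_0$ and $\theta_{z_0}(z)\ne0$, then \eqref{polar} shows that $\theta_z(\zeta)+\frac1{2(\zeta-z)}$ is holomorphic at $z$. For the finitely many remaining $z$, this follows by continuity and Cauchy's formula. Hence $G(\cdot,z)+\log|\cdot-z|$ is harmonic near $z$.

\step{The boundary condition}
By Poisson's formula, $G(z,z')+\log|z-z'|$ is smooth across the diagonal in all variables, including $m$. Also
\[
\DD_\zeta\log|z-z'|\to\tfrac12\big(v_\zeta'(z)+v_\zeta'(\bar z)\big),\qquad z'\to z .
\]
So we may let $z'\to z$ in \eqref{W2}, locally uniformly in $\zeta\in\wh D$ off a finite set. It follows that $\theta_z^2$ also has the properties in Lemma~\ref{lem:zeta}(ii).

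At an interior marked point, $\theta_z$ is single-valued and its square has at most a simple pole, so $\theta_z$ is holomorphic. In a boundary chart $s$ centred at any point of $\pa D$, we have $\theta_z=O(|s|^{-1/2})$. So $G(\cdot,z)$ is continuous up to $\pa D$.

Along $\pa D$ the differential $\theta_z^2$ is real and changes sign finitely often. Its sign does not depend on $z$, because $\theta_z\theta_{z'}$ is real. Where it is negative, $\theta_z$ is imaginary and $G(\cdot,z)$ is locally constant. Where it is positive, $\theta_z$ is real and $\pa_nG(\cdot,z)=0$. This defines Dirichlet and Neumann parts for which $G(\cdot,z)\in\BB$. The Dirichlet part is nonempty, since the total flux of $G(\cdot,z)$ is not zero. By Lemma~\ref{lem:Green}, $G=G_L$ for a nondegenerate Lagrangian $L=L_m$.

If a junction $x$ were unmarked, every $\theta_z$ would be bounded at $x$ in the chart $s$. In the chart $\sigma=\sqrt s$ we would then have $\pa_\sigma G(x,z)=0$ for all $z$, contrary to Lemma~\ref{lem:Green}. So all junctions are marked.

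\step{The mean is admissible}
The expression $Q_z=ib\,\theta_z'-j\theta_z$ transforms as a quadratic differential, because $j=h'\,\tilde\jmath\circ h+ib\,h''/h'$. By \eqref{W1}, it has the properties in Lemma~\ref{lem:zeta}(ii). In every chart,
\begin{equation}\label{j}
j=ib\,\frac{\theta_z'}{\theta_z}-\frac{Q_z}{\theta_z}.
\end{equation}
If $x\in\overline D$ is not a junction, Lemma~\ref{lem:Green} provides $z$ with $\theta_z(x)\ne0$. So $j$ is holomorphic at $x$ if $x$ is unmarked, and has at most a simple pole otherwise. On the Dirichlet part, $\theta_z$ is imaginary and $Q_z$ is real. Hence $j$ is imaginary there, and $\varphi$ is locally constant.

On a Neumann arc, \eqref{j} gives $\im j=b\,\theta_z'/\theta_z$ for every $z$. If $b\ne0$, then $\theta_z/\theta_{z'}$ is constant on that arc, and therefore everywhere. This is impossible, since the two forms have different poles. So a Neumann arc can occur only if $b=0$, and then $\pa_n\varphi=0$ on it.

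At a junction we thus have $b=0$. Choose $z$ with $|\theta_z|\asymp|s|^{-1/2}$, again by Lemma~\ref{lem:Green}. Then \eqref{j} gives $j=O(|s|^{-1/2})$, so $\varphi$ is continuous there. We have proved (1) and (2).

\step{The data are constant}
By Lemma~\ref{lem:zeta}(i), nearby points of $\MM$ are joined by finitely many of the curves $m(t)$ of Lemma~\ref{lem:flow}. It suffices to prove (3) along one of them. The functions $G_t^z=(\psi_t^*G)(\cdot,z)$ are defined on a fixed collar with fixed marked points.

There are finitely many choices of Dirichlet part with marked junctions. By Lemma~\ref{lem:closed}, each occurs for a closed set of times. These sets are disjoint, so the choice is constant.

By \eqref{flow} and \eqref{W2}, $\frac d{dt}G_t^z$ is a combination of the pullbacks of $\pa_\zeta G(\zeta,\cdot)$ and its conjugate. So $\frac d{dt}\Gamma G_t^z\in L_{m(t)}$ by Lemma~\ref{lem:closed}. Locally in $t$, some $r$ of the vectors $\Gamma G_t^z$ form a basis of $L_{m(t)}$. A subspace that contains the derivatives of a smooth basis is constant. Hence $L$ is constant.

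Finally, by \eqref{W1}, the function $\frac d{dt}\psi_t^*\varphi$ is single-valued, has no charges, and satisfies the boundary condition $L$. By Lemma~\ref{lem:closed}, the monodromy, the charges and $\Gamma\varphi+L$ are constant.
\end{proof}

\subsection{Chordal standard domains}

\begin{proof}[Proof of Corollary~\ref{Cor_slit}]
(i) By Theorem~\ref{Thm_Ward}, in a cylinder chart $s$ the mean is constant on the slit, so it is single-valued nearby. Passing to the identity chart adds $2b\arg(dw/ds)$. This argument is the direction of the tangent to a simple curve around the slit, so it increases by $2\pi$.

(ii) Here $\varphi=0$ in the identity chart, so $\DD_\zeta\varphi(z)=ib(v_\zeta'(z)-v_\zeta'(\bar z))$. The function $v_\zeta'(z)-v_\zeta'(\bar z)$ is harmonic in $D\sm\{\zeta\}$ and vanishes on $\pa D$ except at the tips. At $\zeta$ it has the singularity of $4\pa_\zeta^2G(\zeta,z)$. At a tip $e$ it equals $2i\epsilon_e\im(1/s)+O(1)$, while $\pa_nG(e,z)=-2\im(1/s)+O(1)$. The maximum principle gives
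\begin{equation}\label{tips}
v_\zeta'(z)-v_\zeta'(\bar z)=4\,\pa_\zeta^2G(\zeta,z)-i\sum_e\epsilon_e(\zeta)\,\pa_nG(e,z).
\end{equation}
So \eqref{W1} holds after adding $b\sum_e\epsilon_e\pa_nG(e,z)$ to its right side, while \eqref{W2} holds unchanged. For $X=e^{*\ell(\Phi)}$ we have $\E[\pa_n\Phi_{(0)}(e)X]=2\ell(\pa_nG(e,\cdot))\,\E X$, and Lemma~\ref{lem:Wick} gives the stated equation.

The functions $\pa_nG(e,\cdot)$ have poles at different points, and $\epsilon_e(\zeta)=\pm B(\zeta,e)$ is not identically zero. So the sum does not vanish identically for $X=\Phi(z)$.
\end{proof}

\section{SLE martingale observables}\label{sec:SLE}

In a chordal standard domain, $\mathrm{SLE}(\kappa,\Lambda)$ with a smooth drift $\Lambda$ is defined by
\[
\pa_tg_t=-v_{\xi_t}(g_t),\qquad d\xi_t=\sqrt\kappa\,dB_t+\Lambda\,dt,
\]
where $B_t$ is a Brownian motion. The tips and the other marked points follow the same flow \cite[Theorem 3.1 and Lemma 4.1]{BF08}. By It\^o's formula, the drift of $g_t^*\E X$ is the pullback of the difference of the two sides of \eqref{Cardy}. So \eqref{Cardy} says that this process is a local martingale from every starting point, until the moduli leave $\MM$ or the curve reaches a node or path of $X$.

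\begin{proof}[Proof of Theorem~\ref{Thm_SLE}]
Since $G$ does not depend on $\xi$, equation \eqref{Cardy} for the one- and two-point functions is equivalent to
\begin{equation}\label{C12}
\check\DD_\xi\varphi=\frac\kappa2\pa_\xi^2\varphi+\Lambda\,\pa_\xi\varphi,\qquad 2\,\check\DD_\xi G(z,z')=\kappa\,\pa_\xi\varphi(z)\,\pa_\xi\varphi(z').
\end{equation}
Put $H(z)=\pa_nG(\xi,z)$, so that $\pa_\zeta G(\zeta,z)|_{\zeta=\xi}=-\frac i2H(z)$. As $z\to\xi$,
\begin{equation}\label{Hpole}
H(z)=2\im\frac1{\xi-z}+O(1),\qquad\pa_\xi\varphi(z)=2a\im\frac1{\xi-z}+O(1).
\end{equation}
Let $R_\zeta(z)$ be the left side of \eqref{W1} minus the right side. Expanding at $\zeta=\xi$ gives
\begin{equation}\label{R}
R_\zeta=\frac{2(\pa_\xi\varphi-aH)}{\zeta-\xi}+\check\DD_\xi\varphi+r_0\,\pa_\xi\varphi-2(a+b)\,\pa_\xi H-2\eta H+O(\zeta-\xi).
\end{equation}

\step{Sufficiency}
By Theorem~\ref{Thm_Ward} we have $R_\zeta=0$. The polar term of \eqref{R} gives $\pa_\xi\varphi=aH$. With \eqref{numerology}, the constant term gives the first equation of \eqref{C12}. Letting $\zeta\to\xi$ in \eqref{W2} gives $\check\DD_\xi G(z,z')=H(z)H(z')$, which is the second.

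For $X=e^{*\ell(\Phi)}$, formula \eqref{DX} shows that the two sides of \eqref{Cardy} differ by
\[
\Big(\ell\big(\tfrac\kappa2\pa_\xi^2\varphi+\Lambda\pa_\xi\varphi-\check\DD_\xi\varphi\big)+\tfrac\kappa2\,\ell(\pa_\xi\varphi)^2-(\ell\otimes\ell)(\check\DD_\xi G)\Big)\E X .
\]
This vanishes by \eqref{C12}.

\step{Necessity: the covariance}
Assume \eqref{C12}, and let $z\to\xi$ in its second equation. The left side is $4H(z')\im\frac1{\xi-z}+O(1)$. By \eqref{Hpole}, we get $2H=\kappa a\,\pa_\xi\varphi$. Comparing the poles once more gives $\kappa a^2=2$, and so $\pa_\xi\varphi=aH$.

Thus \eqref{W2} holds at $\zeta=\xi$. As $G$ does not depend on $\xi$, it holds for all $\zeta\in I$. By analytic continuation it holds for all $\zeta$.

\step{Necessity: the mean}
Apply $\pa_{z'}$ to \eqref{W2} and let $z'\to\xi$. This gives
\[
\big(\DD_\zeta+v_\zeta'(\xi)\big)H(z)=-4\,\pa H(\zeta)\,\pa_\zeta G(\zeta,z),
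\]
where $H$ is a scalar in $z$. Since $\pa_\xi\varphi=aH$, it follows that
\[
\pa_\xi R_\zeta(z)=a\big(\DD_\zeta+v_\zeta'(\xi)\big)H(z)+4a\,\pa H(\zeta)\,\pa_\zeta G(\zeta,z)=0 .
\]
So $R_\zeta$ does not depend on $\xi$.

Now let $\zeta\in I$ and take $\xi\ne\zeta$. Then $j(\zeta)$ is imaginary. By \eqref{Dphi} and the singularity of $G$, as $z\to\zeta$ both sides of \eqref{W1} equal
\[
2ib\Big(\frac1{(\zeta-z)^2}-\frac1{(\zeta-\bar z)^2}\Big)+2j(\zeta)\Big(\frac1{\zeta-z}-\frac1{\zeta-\bar z}\Big)+O(1).
\]
So $R_\zeta(z)$ is bounded as $z\to\zeta$. On the other hand, taking $\xi=\zeta$ and using \eqref{R} and \eqref{C12}, we get
\[
R_\xi=\Big(\frac1a-2(a+b)\Big)\pa_\xi H+\big(a\Lambda+ar_0-2\eta\big)H .
\]
The functions $\pa_\xi H$ and $H$ have poles of orders two and one at $z=\xi$. So both coefficients vanish, which completes the proof of \eqref{numerology}. Moreover $R_\zeta=0$ for all $\zeta\in I$, and hence for all $\zeta$. Thus \eqref{W1} holds, and Theorem~\ref{Thm_Ward} shows that $\Phi$ is a GFF with constant data.
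\end{proof}

\begin{eg*}[The excursion reflected and Dirichlet fields]
Let $D$ be a chordal standard domain with charges $\beta_q$ at finite points $q\in\R$, one of which is $\xi$, with $\beta_\xi=a$. Define $\varphi$ by
\[
j(\zeta)=-\frac i2\sum_q\beta_q\,v_\zeta(q)-\frac{ib}4\sum_{\text{tips }e}\big(v_\zeta(e)+v_\zeta(\bar e)\big)
\]
and by $\varphi=0$ on the real line near $+\infty$. Then $j$ is imaginary on $\pa D$. The differential $j\,dw$ has residue $-ib$ at each tip, so $\varphi$ is regular there in a boundary chart. Thus $\varphi$ is admissible.

Around a slit, the periods of $v_\zeta(x)\,d\zeta$ lie in $4\pi i\,\mathbb Z$. So the monodromy of $\varphi$ is constant, and its flux through each slit is zero. With the ER Green's function we obtain a GFF with constant data. For $\kappa=2/a^2$ and $2a(a+b)=1$, the term $r_0$ cancels in \eqref{numerology}, and
\[
\Lambda=\frac1a\sum_{q\ne\xi}\beta_q\,v_\xi(q)+\frac{\kappa-4}4\sum_{\text{tips }e}\re v_\xi(e).
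\]
For the Dirichlet Green's function, let $h_k$ be the harmonic measure of the $k$-th slit and choose constants $d_1,\dots,d_g$. Replacing $\varphi$ by $\varphi+\sum_k(d_k-\tau_k(\varphi))h_k$ again gives constant data. Up to an additive constant, these are all the Dirichlet fields with the given charges that satisfy Ward's equation in the form stated in \cite{ABK24}.
\end{eg*}

\end{document}
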